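\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{An Optimal Bloom Filter Replacement Without Matrix Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Porat's theorem on succinct dictionaries. A map from $n$ keys to $k$-bit values can be stored in $nk+o(n)$ bits, with $O(1)$ query time and $O(n)$ expected preprocessing time, using only pairwise independent hash functions. The same bounds hold for a Bloom filter replacement with error probability at most $2^{-k}$.

We scatter the keys over a sparse array, cut the array into short blocks, and replace each block by a preimage under a hash function. A block with $s$ keys has a preimage of $sk$ bits with probability more than $1/2$, by two terms of inclusion--exclusion. The proof uses no linear algebra, no concentration bounds, no fallback for overfull buckets and no simulation of full randomness. It covers every $k=o(\log n)$, which by a known lower bound is the whole range in which the theorem is true for words of $\Theta(\log n)$ bits.
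\end{abstract}

\section{Introduction}

A \emph{Bloom filter}~\cite{bloom} represents a set of $n$ keys approximately. It accepts every member, and it accepts a non-member with probability about $2^{-k}$. It takes about $1.44nk$ bits, whereas the lower bound for large universes is essentially $nk$~\cite{carter}. The usual way to close this gap is to build a \emph{dictionary} that returns a $k$-bit value for each member and may return anything for other keys. This is also called a retrieval structure or a static function. Storing a fingerprint as the value of each key then gives a filter.

Porat~\cite{porat} showed that $nk+o(n)$ bits suffice for both problems, with constant query time, linear preprocessing time and pairwise independent hashing. His statement puts no bound on $k$, but one is needed. Hu et al.~\cite{hu} proved that a dictionary making $t$ probes to words of $w\ge k$ bits takes at least $nk+\lfloor ne^{-O(wt/k)}\rfloor$ bits, when $k=O(\log n)$ and the universe has size between $2n$ and $n^{O(1)}$. For $w=\Theta(\log n)$ the theorem can therefore hold only when $k=o(\log n)$. They also observe that Porat's proof appears to assume $k=O(\log n/(\log\log n)^2)$.

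Porat's proof solves a random linear system in each of many tiny buckets. To keep the buckets tiny it uses a Chernoff bound, a separate dictionary for overfull buckets, and a simulation of fully random hash functions. Linear systems also underlie the concurrent work of Dietzfelbinger and Pagh~\cite{dp} and the later structures of~\cite{dw,ribbon}. The work closest to ours is that of Belazzougui and Venturini~\cite{bv}, who avoid linear systems. For each bucket they store the index of a row, in a shared random table, that agrees with the values of the bucket. They assign keys to buckets and columns using the minimal perfect hash function of Hagerup and Tholey~\cite{ht}, itself a substantial construction. Rosch and Ziegler~\cite{rz} give an account of this method, and a different seed search that assumes fully random hashing.

In this paper we prove Porat's theorem for all $k=o(\log n)$, using two observations. First, the perfect hash function can be far from minimal, since empty cells will cost almost nothing. The textbook scheme of Fredman, Koml\'os and Szemer\'edi~\cite{fks} is then enough, and it treats buckets of all sizes alike. Second, the random table can be replaced by a few pairwise independent hash functions. Both steps then consist of taking, from a short shared list, the first hash function that works. Apart from such hash functions, the only result we import is constant-time select on a bit string, which Porat also uses.

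The ingredients have a history. Sharing a list of secondary hash functions among the buckets is due to Schmidt and Siegel~\cite{ss}, and storing a compressed index for each bucket of several keys appears in~\cite{chd}. Completing the blocks of a partially defined table from a small family goes back to Nechiporuk~\cite{nech}. The estimate in Theorem~\ref{t_block} is the one familiar from the set size protocol of Goldwasser and Sipser~\cite{gs}. Our contribution is the short proof obtained by combining them. We do not improve the $o(n)$ term, which for small $k$ is better in~\cite{bv,dw,ribbon}. Nor do we treat Porat's second structure, which has logarithmic query time and assumes uniform hashing.

\subsection{Applications}

\emph{Filters:} A filter is placed in front of a slow store, such as a disk or a remote cache, so that most requests for absent keys never reach it. See~\cite{survey} for a survey.

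\emph{Dictionaries:} When every query is known to be a member, a dictionary supplies a short attribute of each key without paying for the keys themselves.

\section{Outline}

Section~\ref{s_basic} fixes the model and shows how to store one short block. Section~\ref{s_improved} builds the full dictionary from such blocks. Section~\ref{s_sizes} comments on longer values and keys. Section~\ref{s_member} derives the Bloom filter replacement.

\section{Dictionary Based on Preimages}
\label{s_basic}

\begin{definition}
Let $S\subseteq U$ be a set of $n$ keys, and let $d:S\to\{0,1\}^k$. A \emph{dictionary} for $d$ returns $d(x)$ when queried with $x\in S$. For $x\notin S$ its answer is unrestricted.
\end{definition}

We use a RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bitwise operations. A key occupies $O(1)$ words; longer keys are discussed in Section~\ref{s_sizes}. Logarithms are binary, $[m]=\{0,\ldots,m-1\}$, and we identify integers with bit strings.

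A \emph{hash function} always means a random member $g$ of a pairwise independent family. That is, for $x\ne y$ the values $g(x)$ and $g(y)$ are uniform and independent. Our ranges have size $2^\ell$ with $\ell=O(\log n)$. Such a function can be stored in $O(\log n)$ bits, and drawn and evaluated in $O(1)$ time. For example, for $u$-bit arguments with $u\ge\ell$, take the top $\ell$ bits of $(ax+c)\bmod 2^{2u}$, where $a$ and $c$ are uniform in $[2^{2u}]$~\cite{dietz}. Different hash functions are drawn independently.

Suppose first that the keys are positions in a short array. A \emph{block} is an array of $B$ cells, each of which is empty or holds a $k$-bit value. We view a string of $Bk$ bits as $B$ fields of $k$ bits. The string \emph{fits} the block if it agrees with it on every occupied cell. Any string that fits answers all the queries correctly, so we look for one with a short preimage.

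\begin{thm}
\label{t_block}
Fix a block with $s$ occupied cells, and let $g:[2^{Bk}]\to\{0,1\}^{Bk}$ be a hash function. With probability more than $1/2$ there is a $z<2^{sk}$ such that $g(z)$ fits the block.
\end{thm}
\begin{proof}
Let $Q=2^{sk}$. The $Q$ events ``$g(z)$ fits'', for $z\in[Q]$, are pairwise independent, and each has probability $1/Q$. By inclusion--exclusion their union has probability at least
$$Q\cdot\frac1Q-\binom Q2\frac1{Q^2}>\frac12. \qedhere$$
\end{proof}

Given $g$, the number $z$ represents the block in exactly $sk$ bits. In particular, we do not pay to record which cells are occupied. It remains to turn arbitrary keys into array positions, and to find the preimages quickly.

\section{Improved Dictionary}
\label{s_improved}

In this section and in Section~\ref{s_member} we assume $1\le k\le\frac1{16}\log n$, and we set
$$b=\left\lfloor\sqrt{\frac{\log n}{4k}}\right\rfloor\ge2,\qquad B=b^2,\qquad \rho=\frac{n\log b}{b}.$$
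Thus $2^{Bk}\le n^{1/4}$ and $\log^2n=O(\rho)$. We will spend $O(\rho)$ bits beyond $nk$. If $k=o(\log n)$, then $b\to\infty$ and $\rho=o(n)$.

We use the following standard result~\cite{clark,bh}. A bit string of length $\ell\le n^{O(1)}$ can be converted in $O(\ell)$ time to a \emph{select structure} of $O(\ell)$ bits, which returns the position of the $i$th one in $O(1)$ time. It gives the Elias--Fano representation of a sequence~\cite{elias,fano}.

\begin{lem}
\label{l_sums}
A sequence of $O(n/b)$ nonnegative integers with sum $O(bn)$ can be stored in $O(\rho)$ bits, in $O(n)$ time, so that any term or prefix sum can be read in $O(1)$ time.
\end{lem}
\begin{proof}
Let $0=A_0\le A_1\le\cdots$ be the prefix sums. Store each $A_i\bmod B$ in $\lceil\log B\rceil$ bits. Also store a select structure for the bit string whose ones are at the strictly increasing positions $i+\lfloor A_i/B\rfloor$. Its length is $O(n/b+bn/B)=O(n/b)$. One select gives $\lfloor A_i/B\rfloor$, and hence $A_i$. A term is the difference of two prefix sums.
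\end{proof}

We will twice have $N=O(n/b)$ fixed \emph{tasks}, each of which is solved by a random hash function with probability at least $1/2$. Draw a list $g_0,\ldots,g_{L-1}$ of hash functions, where $L=\lceil\log(2bN)\rceil$. Let $t_i$ be the index of the first one that solves task $i$, or $L$ if there is none. Call the list \emph{good} if $t_i<L$ for all $i$ and $\sum_it_i\le2bN$.

\begin{lem}
\label{l_list}
We have $E[t_i]\le1$, and the list is good with probability at least $1-1/b$. A good list and its indices can be stored in $O(\rho)$ bits, so that $g_{t_i}$ is found from $i$ in $O(1)$ time.
\end{lem}
\begin{proof}
We have $\Pr[t_i\ge t]\le2^{-t}$, so $E[t_i]\le1$. By the union bound, some $t_i$ equals $L$ with probability at most $N2^{-L}\le\frac1{2b}$. By Markov's inequality, $\sum_it_i>2bN$ with probability at most $\frac1{2b}$. The list takes $O(\log^2n)$ bits, and the indices are stored by Lemma~\ref{l_sums}.
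\end{proof}

We always redraw the list until it is good. Since $b\ge2$, this at most doubles the expected time. The first use of the lemma gives every key a cell of its own.

\begin{thm}
\label{t_place}
In $O(n)$ expected time we can construct a function $\varphi:U\to[M]$, with $M=O(bn)$, that is injective on $S$, takes $O(\rho)$ bits, and is evaluated in $O(1)$ time.
\end{thm}
\begin{proof}
We use hash functions $U\to[P]$, where $P$ is the least power of two above $2n^2$. For $r\le P$, a residue class modulo $r$ contains at most $\lceil P/r\rceil\le2P/r$ elements of $[P]$. So two distinct keys collide modulo $r$ with probability at most $2/r$.

Let $m=\lceil n/b\rceil$. Draw a hash function $f$ and put each $x\in S$ in bucket $f(x)\bmod m$. The bucket sizes $s_j$ satisfy
$$E\Big[\sum_js_j^2\Big]\le n+\frac{2n^2}{m}\le3bn.$$
Redraw $f$ until $\sum_js_j^2\le6bn$. By Markov's inequality this takes at most two attempts in expectation.

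Give bucket $j$ its own interval of $r_j=2s_j^2+1\le P$ cells, for a total of $M=\sum_jr_j=O(bn)$. A hash function $g$ solves task $j$ if $g\bmod r_j$ is injective on bucket $j$. It fails with probability at most $\binom{s_j}2\cdot2/r_j<1/2$. Take a good list for these $m$ tasks and define
$$\varphi(x)=r_0+\cdots+r_{j-1}+\big(g_{t_j}(x)\bmod r_j\big),\qquad\text{where } j=f(x)\bmod m.$$
This is injective on $S$. We store $f$, the $r_j$ by Lemma~\ref{l_sums}, and the list and its indices by Lemma~\ref{l_list}.

To test a function on bucket $j$, mark its values in a scratch array of $M$ bits and then erase the marks. The array occupies $O(n)$ words, and the test takes $O(s_j+1)$ time. For each list, a bucket needs at most $E[t_j]+1\le2$ tests in expectation. So the expected time is $O(n)$.
\end{proof}

Now imagine $d(x)$ written in cell $\varphi(x)$, for every $x\in S$, and cut the array into blocks of $B$ cells. However unevenly the keys are spread, no block has more than $B$ of them. This is why there is no overflow to handle.

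\begin{thm}
\label{t_main}
There is a dictionary of $nk+O(\rho)$ bits with $O(1)$ query time, both in the worst case. It is built in $O(n)$ expected time and $O(n)$ words of memory, using only pairwise independent hash functions. For $k=o(\log n)$ its size is $nk+o(n)$ bits.
\end{thm}
\begin{proof}
There are $N=\lceil M/B\rceil=O(n/b)$ blocks, the last one padded with empty cells. Let $n_i$ be the number of occupied cells in block $i$. A hash function $g:[2^{Bk}]\to\{0,1\}^{Bk}$ solves task $i$ if $g(z)$ fits block $i$ for some $z<2^{kn_i}$. By Theorem~\ref{t_block} this has probability more than $1/2$. Take a new good list $g_0,\ldots,g_{L-1}$ for these tasks, with indices $t_i$. Let $z_i$ be the least $z$ for which $g_{t_i}(z)$ fits block $i$.

\emph{Space:} Write each $z_i$ in $kn_i$ bits and concatenate. This takes exactly $nk$ bits. We also store $\varphi$, the $n_i$ by Lemma~\ref{l_sums}, and the list and its indices by Lemma~\ref{l_list}. These take $O(\rho)$ bits.

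\emph{Query:} Write $\varphi(x)=iB+p$ with $p\in[B]$. Read $z_i$, which starts at bit $k(n_0+\cdots+n_{i-1})$ and has $kn_i\le\log n$ bits. Return field $p$ of $g_{t_i}(z_i)$. This takes $O(1)$ time. If $x\in S$ the answer is $d(x)$, since $g_{t_i}(z_i)$ fits the block.

\emph{Preprocessing:} Describe a block by two strings of $Bk$ bits, namely a mask of its occupied fields and its contents with zeros in the empty fields. All the descriptions are computed in $O(n)$ time, and testing whether a string fits takes $O(1)$ time. There are at most $2^{2Bk}\le\sqrt n$ possible descriptions. For each description that occurs, find the index and the preimage by exhaustive search, and enter them in a temporary table. A search makes at most $L2^{Bk}=O(n^{1/4}\log n)$ tests. Every block then looks up its pair $(t_i,z_i)$. So each list that we try costs $O(n+n^{3/4}\log n)=O(n)$ time.
\end{proof}

\section{Longer Values and Keys}
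\label{s_sizes}

\emph{Longer values:} For any $k=O(\log n)$, split the values into $O(1)$ pieces of at most $\frac1{16}\log n$ bits and apply Theorem~\ref{t_main} to each piece. This gives $nk+O(n)$ bits with the same running times. For $k=\Theta(\log n)$ the $O(n)$ term is necessary, by the lower bound of~\cite{hu} quoted in the introduction.

\emph{Longer keys:} Here and in the next section, keys are used only as arguments to $O(\log n)$ stored hash functions. As in~\cite{porat}, the descriptions of these functions are the only part of the structure that depends on $U$. The results therefore hold for any universe, if these descriptions are counted separately and drawing or evaluating a function counts as one step.

\section{Membership Queries}
\label{s_member}

\begin{definition}
A \emph{filter} for $S$ with error $\varepsilon$ always accepts each $x\in S$. It accepts each fixed $x\notin S$ with probability at most $\varepsilon$, over the random choices of the preprocessing.
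\end{definition}

As in~\cite{porat,dp}, we store a fingerprint of each member and accept a query if the dictionary returns its fingerprint. Pairwise independence calls for some care here. The dictionary is built from the fingerprints of all the members, and together these may determine the fingerprint of a non-member. We avoid the problem by using a different hash function for each position in a block.

\begin{thm}
\label{t_filter}
There is a filter with error $2^{-k}$ that satisfies all the bounds of Theorem~\ref{t_main} and uses only pairwise independent hash functions.
\end{thm}
\begin{proof}
Construct $\varphi$ and regard it as fixed. Draw hash functions $h_0,\ldots,h_{B-1}:U\to\{0,1\}^k$, and define the fingerprint $F(x)=h_{\varphi(x)\bmod B}(x)$. Using this $\varphi$, complete the dictionary of Theorem~\ref{t_main} for the values of $F$ on $S$. The first test accepts $x$ if the dictionary returns $F(x)$.

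Fix $x\notin S$ and write $\varphi(x)=iB+p$. Consider the answer given by the first list drawn for the blocks, whether or not that list is good (take the answer to be $0$ if $t_i=L$). It is determined by the list and by the fingerprints of the members in block $i$. These members occupy distinct cells, so at most one of them uses $h_p$. Hence $F(x)=h_p(x)$ is uniform and independent of that answer, and the two agree with probability $2^{-k}$.

For any fixed $h_0,\ldots,h_{B-1}$, the list we keep is distributed as the first list conditioned on being good. This event has probability at least $1-1/b$, by Lemma~\ref{l_list}. So $x$ passes the first test with probability at most $2^{-k}/(1-1/b)$.

A second, independent test cancels the extra factor. Draw a hash function $e:U\to[R]$, where $R$ is a power of two with $2n\le R<4n$. For each $v\in[R]$ with $v<2R/b$, store a bit saying whether $v\in e(S)$. Reject $x$ if the bit for $e(x)$ is stored and is zero. For each such $v$, pairwise independence gives
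$$\Pr[e(x)=v\text{ and }v\notin e(S)]\ge\frac1R-\frac n{R^2}\ge\frac1{2R}.$$
There are at least $2R/b$ such $v$, since $b\ge2$. So $x$ is rejected with probability at least $1/b$, and it passes both tests with probability at most $2^{-k}$.

Members always pass both tests. The new hash functions and stored bits take $O(B\log n+n/b)=O(\rho)$ bits. They add $O(n)$ preprocessing time and $O(1)$ query time.
\end{proof}

\section{Conclusions and Open Problems}

Dictionaries and filters of $nk+o(n)$ bits, with constant query time and linear expected preprocessing time, follow from one procedure applied twice. We search a shared list for a hash function that is injective on a bucket, and then for one that hits a block. Pairwise independence gives each trial a success probability of at least $1/2$.

Our redundancy is $O(n\log b/b)$ with $b=\Theta(\sqrt{(\log n)/k})$. It vanishes per key throughout the feasible range of $k$, but slowly, and it is far above the lower bound of~\cite{hu}. We do not know whether an equally elementary construction can approach that bound while keeping linear preprocessing time.

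\end{document}
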